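\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Suppose that a finite subset of a complex or quaternionic projective space is colored with at least two colors, and that no line carries exactly two colors.
We prove that the set spans a subspace of dimension at most 3, which is optimal.
Edelstein and Kelly obtained this bound over the real numbers in 1966.
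It follows that there are no essential multinets in $\PP^4$.
\end{abstract}

\title[The Edelstein-Kelly theorem over $\C$ and $\HH$]{The sharp Edelstein-Kelly theorem over the complex numbers and the quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

The Sylvester-Gallai theorem says that a finite subset of a real projective space is collinear, provided that no line contains exactly two of its points.
The nine inflection points of a smooth plane cubic show that this fails over $\C$.
Answering a question of Serre, Kelly proved in \cite{Kelly1986} that a complex set with this property is coplanar.
His proof rests on an inequality of Hirzebruch \cite{Hirzebruch1983}, which comes from the Bogomolov-Miyaoka-Yau inequality.
Elementary proofs were found later in \cite{EPS2006} and \cite{DSW2014}, and the first of these papers also shows that a quaternionic set with this property has dimension at most 3.

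There is a version of the problem with colors.
We call a finite colored subset $S$ of a projective space an \emph{Edelstein-Kelly configuration} if at least two colors occur, and if every line through two points of $S$ of different colors contains a point of $S$ of a third color.
The number of colors is arbitrary.
The following theorem was proved in \cite{EdelsteinKelly1966}.

\begin{thm}[Edelstein-Kelly]
\label{thm:real}
An Edelstein-Kelly configuration in a real projective space spans a subspace of dimension at most $3$.
\end{thm}

To prove it, one projects the configuration from a line carrying more than one color, and applies the Sylvester-Gallai theorem to the image.
Combined with \cite{Kelly1986} and \cite{EPS2006}, the same argument gives the bound 4 over $\C$ and the bound 5 over $\HH$.
Results of this kind are a basic tool in polynomial identity testing, see for example \cite{KayalSaraf2009} and \cite{PelegShpilka2020}.
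In that literature the constant 3 is sometimes quoted in a complex setting, but we know of no earlier proof of it over $\C$.

In fact, the gap between 3 and 4 has remained even for a special class of configurations.
Consider a pencil of hypersurfaces in a complex projective space, without fixed components, and assume that at least three of its members are unions of hyperplanes.
These hyperplanes form a multinet (see \cite{FalkYuzvinsky2007}), and they give an Edelstein-Kelly configuration in the dual space.
By studying the Gauss map of the associated foliation, Pereira-Yuzvinsky showed in \cite{PereiraYuzvinsky2008} that such a pencil is the linear pullback of a pencil on $\PP^4$.
Whether $\PP^4$ is really needed was left open, see \cite[Section 6]{PereiraYuzvinsky2008} and \cite[Section 3.1]{BartzYuzvinsky2013}.
A general Edelstein-Kelly configuration does not come with a pencil, so their method is not available for it.

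In this note, we determine the optimal bound for arbitrary configurations.

\begin{thm}
\label{thm:main}
Let $\D$ be one of $\R$, $\C$ and $\HH$.
Then every Edelstein-Kelly configuration in $\PP^d(\D)$ spans a subspace of dimension at most $3$.
\end{thm}

Equivalently, given two or more disjoint nonempty finite sets whose union spans a subspace of dimension at least 4, there is a line meeting exactly two of them.
The question of Pereira-Yuzvinsky is answered as a special case.

\begin{cor}
\label{cor:pencil}
Let $\mathcal{P}$ be a pencil of hypersurfaces in $\PP^d(\C)$ without fixed components.
If three members of $\mathcal{P}$ are products of linear forms, then these forms span a vector space of dimension at most $4$.
In particular, $\mathcal{P}$ is the linear pullback of a pencil on a projective space of dimension at most $3$.
\end{cor}

Both statements are sharp.
Indeed, for $m\ge 2$, the linear factors in the classical identity
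\[
(x_0^m-x_1^m)(x_2^m-x_3^m)-(x_0^m-x_2^m)(x_1^m-x_3^m)+(x_0^m-x_3^m)(x_1^m-x_2^m)=0
\]
form an Edelstein-Kelly configuration with three colors which spans $\PP^3$.
It is real when $m=2$.
We do not attempt to classify the configurations of dimension 3.

Our proof applies one inequality twice.
The inequality concerns configurations in which no color is repeated on a line with several colors.
We first use it in the plane obtained by projecting a hypothetical configuration in $\PP^4$ from such a line.
Together with an additive argument, it forces the center of the projection to contain exactly three points.
Since the center was arbitrary, the inequality then applies to the whole configuration, and gives a contradiction.

Several ingredients come from earlier work.
The projection from a line is that of \cite{EdelsteinKelly1966}.
Looking for a line with three points in a projection is the strategy of \cite{Kelly1986}, which was adapted to another colored problem in \cite{PretoriusSwanepoel2009}.
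The method of deriving incidence inequalities from a balanced metric and the frame potential inequality is due to de Borbon-Panov \cite{deBorbonPanov2025}.
They had first obtained their inequality in \cite{deBorbonPanov2024}, from the Bogomolov-Gieseker inequality for stable parabolic bundles.
A related scaling method appears in \cite{DSW2014}.
We prove everything that we use, including the quaternionic case.

\section{Stable configurations and balanced metrics}

In what follows, $\D$ is $\R$, $\C$ or $\HH$, and $V$ is a right $\D$-vector space of finite dimension $r$.
The points of $\PP(V)$ are the subspaces of dimension 1, and $[v]$ is the point spanned by a nonzero vector $v$.
When a colored set $S\subseteq \PP(V)$ is fixed, we say that a line is \emph{mixed} if it contains two points of $S$ of different colors.

Suppose that we have identified $V$ with $\D^r$, with its standard Hermitian product.
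The Hermitian $r\times r$ matrices form a real vector space, with the Euclidean inner product
\[
(A,B)=\operatorname{Re}\tr(AB).
\]
For a subspace $W\subseteq V$, we denote by $P_W$ the orthogonal projection onto $W$.
Then $\|P_W\|^2=\dim W$.
If $x=[v]$ is a point, then $P_x=vv^*/|v|^2$, and $(A,P_x)=v^*Av/|v|^2$ for every Hermitian matrix $A$.
These facts, as well as the spectral theorem for Hermitian matrices, hold over $\HH$ just as over $\C$.

For a finite set $T\subseteq \PP(V)$, we put $M_T=\sum_{x\in T}P_x$.
If $T\subseteq \PP(W)$ for a nonzero subspace $W$, then $(M_T,P_W)=|T|$.
Thus the Cauchy-Schwarz inequality gives the frame potential inequality
\begin{equation}
\label{eqn:frame}
\|M_T\|^2\ge \frac{|T|^2}{\dim W}.
\end{equation}
The following condition guarantees that, in suitable coordinates, equality holds for $W=V$.

\begin{defn}
\label{defn:stable}
A nonempty finite set $S\subseteq \PP(V)$ is stable if, for every subspace $W$ with $0\neq W\neq V$, we have
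\[
\frac{|S\cap \PP(W)|}{\dim W}<\frac{|S|}{r}.
\]
\end{defn}

The next lemma is well known over $\R$ and $\C$, see \cite{Barthe1998}, \cite{Forster2002} and \cite{deBorbonPanov2025}.
We recall the variational proof, which also works over $\HH$.

\begin{lemma}
\label{lemma:balanced}
Let $S\subseteq \PP(V)$ be a stable set of $n$ points.
Then there is an identification of $V$ with $\D^r$ for which $M_S=\frac{n}{r}\,\mathrm{Id}$.
\end{lemma}

\begin{proof}
We start with any identification, and choose a vector $v_x$ spanning each $x\in S$.
Let $\mathcal{H}$ be the set of positive definite Hermitian matrices which have determinant 1 as endomorphisms of the real vector space $\D^r$.
We consider the function
\[
f(h)=\sum_{x\in S}\log (v_x^*hv_x)
\]
on $\mathcal{H}$.
Every $h\in\mathcal{H}$ can be written as $U^*\operatorname{diag}(e^{\lambda_1},\dots,e^{\lambda_r})U$, where $U$ is unitary, $\lambda_1\le \cdots\le \lambda_r$ and $\sum_s \lambda_s=0$.

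Let $(h_m)$ be a sequence along which $f$ tends to its infimum, and let $U_m$ and $\lambda_{m,s}$ be the corresponding data.
After passing to a subsequence, $U_m$ converges to a unitary matrix $U$.
Let $W_s$ be the preimage under $U$ of the span of the first $s$ basis vectors.
For $x\in S$, let $s(x)$ be the smallest $s$ with $x\in \PP(W_s)$.
The coordinate of index $s(x)$ of $U_mv_x$ has a nonzero limit.
Hence there is a constant $K$ such that, for all large $m$,
\begin{align*}
f(h_m)+K&\ge \sum_{x\in S}\lambda_{m,s(x)}\\
&=\sum_{s=1}^{r-1}\Big(\frac{sn}{r}-|S\cap \PP(W_s)|\Big)(\lambda_{m,s+1}-\lambda_{m,s}).
\end{align*}
The equality follows from summation by parts and from $\sum_s\lambda_{m,s}=0$.
By stability, the coefficients in the last sum are positive.
It follows that the $\lambda_{m,s}$ are bounded, and so $f$ attains its minimum at some $h\in \mathcal{H}$.

We change the identification by $h^{1/2}$, which replaces $v_x$ by $w_x=h^{1/2}v_x$.
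If $A$ is a Hermitian matrix of trace zero, then $h^{1/2}e^{tA}h^{1/2}\in \mathcal{H}$ for all $t\in \R$.
Differentiating $f$ along this path at $t=0$, we get
\[
0=\sum_{x\in S}\frac{w_x^*Aw_x}{|w_x|^2}=(A,M_S),
\]
where $M_S$ is computed in the new coordinates.
Therefore $M_S$ is a real multiple of the identity.
Its trace is $n$, and the lemma follows.
\end{proof}

We can now prove the inequality mentioned in the introduction.

\begin{prop}
\label{prop:inequality}
Let $S\subseteq \PP(V)$ be a finite set which spans $V$, colored with at least two colors, and let $q\ge 3$ be an integer.
Assume that every mixed line contains at least $q$ points of $S$, and that all the points of $S$ on a mixed line have distinct colors.
Then
\[
r\le \frac{2(q-1)}{q-2}.
\]
The inequality is strict if some color class does not span $V$.
\end{prop}

\begin{proof}
Let $n=|S|$.
We first show that $S$ is stable.
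It suffices to consider a subspace $W$ of dimension $s$, with $1\le s<r$, which is spanned by $F:=S\cap \PP(W)$.
Since $S$ spans $V$ and contains three collinear points, we have $n>r$.
This settles the case $s=1$.

Assume that $s\ge 2$.
Both $F$ and $S\setminus F$ are nonempty and $S$ has more than one color, so some mixed line joins a point of $F$ to a point of $S\setminus F$.
This line meets $\PP(W)$ only once.
Hence $S\setminus F$ contains two points of different colors.
One of them, say $x$, has a color which is carried by at most half of the points of $F$.
The lines joining $x$ to the points of $F$ of the other colors are distinct and mixed.
Each of them contains a point of $S$ outside $F\cup\{x\}$.
Thus
\[
|S\cap \PP(W+x)|\ge |F|+1+\frac{|F|}{2}>\frac32\,|F|.
\]
Repeating this step $r-s$ times, we obtain
\[
|F|<\Big(\frac23\Big)^{r-s}n\le \frac{s}{s+1}\cdot\frac{s+1}{s+2}\cdots\frac{r-1}{r}\cdot n=\frac{sn}{r}.
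\]
Hence $S$ is stable.

We choose coordinates as in Lemma \ref{lemma:balanced}, so that $\|M_S\|^2=n^2/r$.
Let $S_i$ be the nonempty color classes.
The number of ordered pairs $(x,y)$ of points of $S$ with different colors is $N=n^2-\sum_i|S_i|^2>0$.
Let $E$ be the sum of $(P_x,P_y)$ over these pairs.
Applying \eqref{eqn:frame} to each color class, we find
\begin{equation}
\label{eqn:upper}
E=\|M_S\|^2-\sum_i\|M_{S_i}\|^2\le \frac{n^2}{r}-\sum_i\frac{|S_i|^2}{r}=\frac{N}{r}.
\end{equation}
This inequality is strict if some $S_i$ lies in a proper subspace.

On the other hand, each of these pairs lies on a unique mixed line $L$.
Put $k_L=|S\cap L|$.
The points of $S\cap L$ have distinct colors, so $N=\sum_L k_L(k_L-1)$, where $L$ runs over the mixed lines.
Applying \eqref{eqn:frame} to each of them, we find
\begin{equation}
\label{eqn:lower}
E=\sum_L\big(\|M_{S\cap L}\|^2-k_L\big)\ge \sum_L\frac{k_L(k_L-2)}{2}\ge \frac{q-2}{2(q-1)}\,N.
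\end{equation}
In the last step, we used that $(k-2)/(k-1)$ increases with $k$.
The proposition follows by comparing \eqref{eqn:upper} and \eqref{eqn:lower}.
\end{proof}

Over $\C$, the following statement is the consequence of \cite{Hirzebruch1983} which was used in \cite{Kelly1986}.

\begin{cor}
\label{cor:short-line}
Let $T$ be a finite set which spans $\PP^2(\D)$.
Then some line contains exactly two or exactly three points of $T$.
\end{cor}

\begin{proof}
We give each point of $T$ its own color.
If the statement were false, then Proposition \ref{prop:inequality} would apply with $r=3$ and $q=4$.
Since no color class spans the plane, it would give $3<3$.
\end{proof}

\section{The dimension of Edelstein-Kelly configurations}

This section contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:pencil}.
A mixed line of an Edelstein-Kelly configuration may carry many points of the same color, and then the estimate \eqref{eqn:lower} is lost.
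The main point is that this cannot happen in dimension 4.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that some Edelstein-Kelly configuration spans a subspace of dimension at least 4.
We choose two of its points with different colors, and complete them to five independent points of the configuration.
The part of the configuration lying in their span is again an Edelstein-Kelly configuration.
We have thus obtained an Edelstein-Kelly configuration $S\subseteq \PP(V)$ which spans $V$, with $\dim V=5$.

\begin{claim}
\label{claim:three}
Every mixed line contains at most three points of $S$.
\end{claim}

We postpone the proof of the claim.
Since a mixed line carries at least three colors, it then contains exactly three points of $S$, and their colors are distinct.
Proposition \ref{prop:inequality}, with $q=3$, now gives $\dim V\le 4$.
This contradiction proves the theorem.
\end{proof}

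We return to Claim \ref{claim:three}.

\begin{proof}[Proof of Claim \ref{claim:three}]
Let $L=\PP(W)$ be a mixed line, and let
\[
\pi\colon \PP(V)\setminus L\to \PP(V/W)
\]
be the projection from $L$.
The set $T=\pi(S\setminus L)$ spans the plane $\PP(V/W)$.

Let $\alpha\in V\setminus W$ be a vector with $\pi([\alpha])\in T$.
The map $a\mapsto[\alpha+a]$ is a bijection from $W$ onto the fiber of $\pi$ through $[\alpha]$.
We put
\[
S_\alpha=\{a\in W \mid [\alpha+a]\in S\},
\]
and we give to $a\in S_\alpha$ the color of $[\alpha+a]$.
We need two properties of this set.

\begin{enumerate}
\item The set $S_\alpha$ has at least two colors.
\item Every point of $S\cap L$ is of the form $[a'-a]$, for two distinct elements $a,a'\in S_\alpha$.
\end{enumerate}

Indeed, suppose that $a\in S_\alpha$ and $x\in S\cap L$ have different colors.
The line through $[\alpha+a]$ and $x$ contains a point of $S$ of a third color.
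This point can be written as $[\alpha+a']$, where $a'-a$ spans $x$.
In particular, $a'\in S_\alpha$ and $a$ have different colors.
Since $L$ is mixed, for each $a$ there is such an $x$, which proves (1).
By (1), for each $x$ there is such an $a$, which proves (2).

By Corollary \ref{cor:short-line}, there is a line $\Lambda\subseteq \PP(V/W)$ containing two or three points of $T$.
Consider two points of $S\setminus L$ which have different colors and lie over distinct points of $\Lambda$.
The line joining them is disjoint from $L$, and $\pi$ maps it bijectively onto $\Lambda$.
It contains a point of $S$ of a third color, which therefore lies over a third point of $T\cap\Lambda$.
Such pairs exist by (1), so $|T\cap \Lambda|=3$.

We can represent the three points of $T\cap \Lambda$ by vectors $\alpha,\beta,\gamma\in V$ with $\alpha+\beta+\gamma=0$.
Let $A=S_\alpha$, $B=S_\beta$ and $C=S_\gamma$, each with its own coloring.
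On the line through $[\alpha+a]$ and $[\beta+b]$, the unique point over $\pi([\gamma])$ is $[\gamma-a-b]$.
The same holds after permuting $\alpha,\beta,\gamma$.
The previous paragraph thus gives the following rule.

\begin{enumerate}
\setcounter{enumi}{2}
\item If two elements, taken from two of the three sets $A,B,C$, have different colors, then the negative of their sum belongs to the remaining set, and has a third color there.
\end{enumerate}

We will deduce that $|A|\le 3$.
Let $a\in A$, and let $i$ be its color.
We denote by $B^i$ and $C^i$ the sets obtained from $B$ and $C$ by removing the elements of color $i$.
They are nonempty by (1).
By (3), we have $-a-B^i\subseteq C^i$ and $-a-C^i\subseteq B^i$.
Hence
\[
a+B^i=-C^i.
\]
We fix a total order on $W$ compatible with addition, for instance the lexicographic order for a basis over $\R$.
Taking the smallest element on both sides, we get
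\begin{equation}
\label{eqn:min-max}
a=-\min B^i-\max C^i.
\end{equation}
In particular, an element of $A$ is determined by its color.
Moreover, if $i$ is neither the color of $\min B$ in $B$ nor the color of $\max C$ in $C$, then \eqref{eqn:min-max} reads $a=-\min B-\max C$.
So $A$ has at most one element of each of these two colors, and at most one further element.

It follows that $A$ has at most three unordered pairs of distinct elements.
By (2), we conclude that $|S\cap L|\le 3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pencil}]
Let $F_1,F_2,F_3$ be the three members.
Any two of them generate $\mathcal{P}$, so they are pairwise coprime.
We regard the linear factors of $F_i$ as points of color $i$ in the dual projective space.
Suppose that $\{i,j,k\}=\{1,2,3\}$, and that $\ell_i$ and $\ell_j$ are linear factors of $F_i$ and $F_j$.
Since $F_k$ is a linear combination of $F_i$ and $F_j$, it belongs to the prime ideal $(\ell_i,\ell_j)$.
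Hence some linear factor of $F_k$ is a linear combination of $\ell_i$ and $\ell_j$.
The factors therefore form an Edelstein-Kelly configuration, and we apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} and Corollary \ref{cor:pencil} hold over any field of characteristic zero, because a finite configuration is defined over a finitely generated subfield, which embeds in $\C$.
In characteristic $p$ there is no bound in Theorem \ref{thm:main}, as one sees by giving distinct colors to all the points of $\PP^d(\mathbb{F}_p)$.
\end{remark}

\end{document}
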